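\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{H\"older Continuity for Elliptic and Parabolic $p(x)$-Equations\\ under a One-Sided Condition on the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that quasiminimizers of the $p(x)$-energy are locally H\"older continuous whenever the exponent decreases at most logarithmically along a cone of directions. This is the Edmunds--R\'akosn\'ik--H\"ast\"o condition for the density of smooth functions. It allows jumps of any size, and jumps on a dense set. We prove the same for bounded solutions of the parabolic $p(x)$-Laplace equation, where singular and degenerate phases may touch.
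\end{abstract}

\section{Introduction}

\subsection{Origins of the problem}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be open, and let $p:\Omega\to[p^-,p^+]$ be measurable, with $1<p^-\le p^+<\infty$. We consider the energy
\begin{equation}\label{energy}
\int_\Omega|Du|^{p(x)}\,dx
\end{equation}
and evolution equations modelled on
\begin{equation}\label{proto}
u_t-\dv\big(|Du|^{p(x)-2}Du\big)=0 .
\end{equation}
Zhikov's checkerboard example \cite{Z} shows that, for a general exponent, smooth functions need not be dense in the energy space and minimizers need not be continuous.

\medskip\noindent\textbf{\textit{Density of smooth functions.}}
There are two classical sufficient conditions for density. One is the log-H\"older continuity of $p$. The other, due to Edmunds and R\'akosn\'ik \cite{ER}, is that $p$ be nondecreasing along an open cone
\[
\cC=\{h\in\mathbb R^N:\ h\cdot\nu>|h|\cos\vartheta\},\qquad |\nu|=1,\quad 0<\vartheta<\pi/2 .
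\]
H\"ast\"o \cite{H} merged the two into the following condition, imposed locally: for some $L\ge0$,
\begin{equation}\label{cone}
p(y)\ge p(x)-\frac{L}{\log(e+|x-y|^{-1})}\qquad\text{for a.e. }(x,y)\in\Omega\times\Omega\text{ with }y-x\in\cC .
\end{equation}

\medskip\noindent\textbf{\textit{Regularity theory.}}
For log-H\"older exponents, the H\"older continuity of minimizers is due to Alkhutov \cite{A97} and to Fan and Zhao \cite{FZ1}. For the parabolic equation see Alkhutov and Zhikov \cite{AZ}.

Much less is known for discontinuous exponents. Acerbi and Fusco \cite{AF} proved H\"older continuity of minimizers when $p$ takes two values separated by a regular interface. Alkhutov \cite{A05} allowed a logarithmic modulus on each side of a hyperplane. Alkhutov and Surnachev proved Harnack type estimates in that setting \cite{AS1}, and treated three constant phases meeting at a point of the plane \cite{AS2}. See also \cite{FZ2} for quasiminimizers with certain discontinuous exponents. Recently Adamadze, Balci and Diening \cite{ABD} obtained local boundedness and higher integrability under a Muckenhoupt condition, which admits some discontinuities but no jump across a hypersurface.

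This leaves a natural question: \emph{does the monotonicity condition give regularity, as the logarithmic one does?} To our knowledge it has remained open. For \eqref{proto} we know of no answer even for two constant phases separated by a hyperplane.

\medskip\noindent\textbf{\textit{The difficulty.}}
If $u$ oscillates by $\omega$ in a ball of radius $r$, then \eqref{energy} acts there like an energy with weight $(\omega/r)^{p(x)}$. For log-H\"older exponents this weight is essentially constant. Under \eqref{cone} it may vary by a power of $r$, it satisfies no uniform doubling condition, and it cannot be split into finitely many phases.

\subsection{Main Results}

A function $u\in W^{1,p(\cdot)}_{\rm loc}(\Omega)$ is a \emph{$Q$-minimizer} of \eqref{energy} if
\[
\int_{\{\varphi\ne0\}}|Du|^{p(x)}dx\le Q\int_{\{\varphi\ne0\}}|D(u+\varphi)|^{p(x)}dx
\]
for all compactly supported $\varphi\in W^{1,p(\cdot)}(\Omega)$. By Young's inequality this includes weak solutions of $\dv\mathbf A(x,u,Du)=0$ with $\mathbf A\cdot\xi\ge K_1|\xi|^{p(x)}$ and $|\mathbf A|\le K_2|\xi|^{p(x)-1}$.

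\begin{theorem}\label{thE}
Assume \eqref{cone}. Then every $Q$-minimizer of \eqref{energy} is locally bounded and has a representative in $C^{0,\alpha}_{\rm loc}(\Omega)$, where $\alpha>0$ depends only on $N,p^\pm,\vartheta,L,Q$.
\end{theorem}

In $\Omega_T=\Omega\times(0,T)$ we consider
\begin{equation}\label{par}
u_t-\dv\mathbf A(x,t,Du)=0 .
\end{equation}
Here $\mathbf A$ is a Carath\'eodory field such that, for some $K_1,K_2,\chi>0$,
\begin{equation}\label{struct}
\begin{cases}
|\mathbf A(x,t,\xi)|\le K_2|\xi|^{p(x)-1},\\
\big(\mathbf A(x,t,\xi)-\mathbf A(x,t,\xi')\big)\cdot(\xi-\xi')\ge K_1(|\xi|+|\xi'|)^{p(x)-2}|\xi-\xi'|^2,\\
|\mathbf A(x,t,\xi)-\mathbf A(x,\tau,\xi)|\le K_2|t-\tau|^{\chi}|\xi|^{p(x)-1}\quad\text{for }|t-\tau|\le1 .
\end{cases}
\end{equation}
The dependence on $x$ is only measurable. Decreasing $\chi$, we assume $\chi\le1/(1+p^+)$.

\begin{definition}
A locally bounded weak solution of \eqref{par} is a function $u\in C(0,T;L^2_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(\Omega_T)$ with $|Du|^{p(x)}\in L^1_{\rm loc}(\Omega_T)$ such that
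\[
\iint\big(-u\varphi_t+\mathbf A(x,t,Du)\cdot D\varphi\big)\,dx\,dt=0
\]
for all bounded, compactly supported $\varphi$ with $\varphi_t,\ |D\varphi|^{p(x)}\in L^1(\Omega_T)$.
\end{definition}

\begin{theorem}\label{thP}
Assume \eqref{cone} and \eqref{struct}. Then every locally bounded weak solution of \eqref{par} is locally H\"older continuous in $\Omega_T$, with an exponent depending only on $N,p^\pm,\vartheta,L,K_1,K_2,\chi$.
\end{theorem}

\subsection{Novelty and Scope}

Both theorems are local, so the cone may change from one neighbourhood to another. They apply, for example, to
\[
p(x)=p_0(x)+P\big(x_N-f(x_1,\dots,x_{N-1})\big)\qquad\text{and}\qquad p(x)=P_1(x_1)+\dots+P_N(x_N),
\]
where $p_0$ is log-H\"older, $f$ is Lipschitz, and $P,P_i$ are arbitrary bounded monotone functions. No restriction links $p^-$, $p^+$ and $N$. In particular, Theorem \ref{thP} covers a singular phase with $p$ close to $1$ in contact with a degenerate phase with $p$ as large as we wish. Exponents depending on $t$, and fluxes merely measurable in $t$, are not treated.

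Known counterexamples limit how far \eqref{cone} can be relaxed. By \cite{BDS}, continuity can fail if $1/\log$ is replaced by a multiple of $\log\log/\log$. Also, a discontinuous planar minimizer \cite{Z,BDS} remains a local minimizer when dummy variables are added. Hence for $N\ge3$ monotonicity in a single direction is not enough.

The proof uses De Giorgi's level sets \cite{DG}, but no estimate of the supremum at a fixed scale. We measure the oscillation up to an error whose size is fixed by an auxiliary exponent $s$. Passing to a smaller ball improves the error, at the price of a loss in the oscillation. The loss is small unless $p$ is close to $s$ on a sizeable part of the ball, and in each ball this can happen only near a bounded number of values of $s$. We move $s$ linearly from scale to scale and show, by averaging, that the total loss is bounded along half of these lines.

\subsection{Structure of the paper}
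Section \ref{s2} contains the Sobolev and energy inequalities, and introduces an approximate De Giorgi class. Section \ref{s3} gives an estimate in time, valid for any measurable exponent. Section \ref{s4} proves the decay of the oscillation in the approximate class. The theorems are deduced in Section \ref{s5}.

\section{Notation and Preliminary Results}\label{s2}

\subsection{Notation}
The \emph{data} are the parameters listed in the theorem under consideration. Constants $\gamma$ depend only on the data. Constants $C$ may also depend on further quantities, such as the solution and the subdomain. Balls $B_r=B_r(x_0)\Subset\Omega$ are concentric, with $r\le1$. We write $p$ for $p(x)$ inside integrals, and set
\[
\sigma=\tfrac18\sin\vartheta,\qquad B_r^*=B_{\sigma r}\big(x_0+\tfrac r4\nu\big)\subset B_{r/2},\qquad \theta=\min\Big\{p^-,1+\frac1{4N}\Big\}.
\]
Then $\theta^2<N/(N-1)$, and $y-x\in\cC$ whenever $x\in B_{\sigma r}$ and $y\in B_r^*$. For $g\ge0$ put
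\[
\Phi_r(g)=\fint_{B_r}\Big(\frac gr\Big)^{p}dx .
\]
We use freely that $\Phi_r(g_1+g_2)\le\gamma\Phi_r(g_1)+\gamma\Phi_r(g_2)$ and $\Phi_{\sigma r}(g)\le\gamma\Phi_r(g)$. By \eqref{cone}, for a.e. $x,y\in B_{r/2}$ with $y-x\in\cC$,
\begin{equation}\label{comp}
\lambda^{p(x)}\le e^{2L}\lambda^{p(y)}\qquad\text{for all }1\le\lambda\le r^{-2}.
\end{equation}

\subsection{Sobolev--Poincar\'e Inequalities}

\begin{lemma}\label{SP}
Let $v\in W^{1,1}(B_{r/2})$ and $0\le v\le1/r$. Then
\begin{equation}\label{SP1}
\Big(\fint_{B_{\sigma r}}\Big(\frac vr\Big)^{\theta p}dx\Big)^{1/\theta}\le\gamma\fint_{B_{r/2}}\Big(|Dv|^p+\Big(\frac vr\Big)^p\Big)dx+\gamma .
\end{equation}
If $v$ vanishes on a set $S\subset B_r^*$ with $|S|\ge\frac14|B^*_r|$, then
\begin{equation}\label{SP2}
\Big(\fint_{B_{\sigma r}}\Big(\frac vr\Big)^{\theta p}dx\Big)^{1/\theta}\le\gamma\Big(\fint_{B_{r/2}}|Dv|^{p/\theta}dx\Big)^{\theta}+\gamma .
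\end{equation}
\end{lemma}

\begin{proof}
We begin with \eqref{SP2}. Integrate $Dv$ along the segments from $x$ to the points of $S$, as in \cite[Lemma 7.16]{GT}. For a.e. $x\in B_{\sigma r}$ this gives
\[
\lambda:=\frac{v(x)}r\le\gamma\int_{B_{r/2}\cap(x+\cC)}\frac{|Dv(y)|}{r|x-y|^{N-1}}\,dy .
\]
Suppose $\lambda\ge1$, and insert
\begin{equation}\label{young}
|Dv(y)|\le\epsilon\lambda+\gamma_\epsilon\,\lambda^{1-p(y)/\theta}|Dv(y)|^{p(y)/\theta}.
\end{equation}
For small $\epsilon$ the first term is absorbed. By \eqref{comp} we obtain, now for any value of $\lambda$,
\[
\Big(\frac{v(x)}r\Big)^{p(x)/\theta}\le1+\gamma\int_{B_{r/2}}\frac{|Dv(y)|^{p(y)/\theta}}{r|x-y|^{N-1}}\,dy .
\]
Since $\theta^2(N-1)<N$, Minkowski's inequality in $L^{\theta^2}$ yields \eqref{SP2}.

For \eqref{SP1}, let $c$ be a median of $v$ in $B_r^*$, and apply \eqref{SP2} to $(v-c)_+$. It remains to note that \eqref{comp}, averaged over $y\in B_r^*\cap\{v\ge c\}$, gives $(c/r)^{p(x)}\le1+\gamma\fint_{B_r^*}(v/r)^p\,dy$ in $B_{\sigma r}$.
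\end{proof}

\subsection{Energy Estimates and Local Boundedness}

Let $u$ be a $Q$-minimizer. Take $\varphi=\mp\zeta(u-k)_\pm$ with a cutoff $\zeta$, fill the hole, and apply the iteration lemma \cite[Lemma 6.1]{G}. This standard argument needs no continuity of $p$, and gives
\begin{equation}\label{cacc}
\int_{B_\rho}|D(u-k)_\pm|^p\,dx\le\gamma\int_{B_r}\Big(\frac{(u-k)_\pm}{r-\rho}\Big)^pdx,\qquad 0<\rho<r,\quad k\in\mathbb R .
\end{equation}

\begin{lemma}\label{bdd}
Under \eqref{cone}, $Q$-minimizers are locally bounded.
\end{lemma}

\begin{proof}
Let $0\le v\in W^{1,1}(B_R)$ have compact support, with $\int|Dv|\,dx\le1$, and let $A=\{v>0\}$. We claim that
\begin{equation}\label{sob0}
\int v^p\,dx\le\gamma|A|^{1/N}\int_A(1+|Dv|^p)\,dx .
\end{equation}
For a.e. $x$ we have $\lambda:=v(x)\le\gamma\int_{x+\cC}|Dv(y)||x-y|^{1-N}dy$. The region $|x-y|>\lambda^{-1/N}$ contributes at most $\gamma\lambda^{1-1/N}$, which is at most $\lambda/2$ if $\lambda$ exceeds a constant $\gamma_1\ge1$. In the remaining region \eqref{cone} gives $\lambda^{p(x)}\le e^{NL}\lambda^{p(y)}$. So, for $\lambda>\gamma_1$, \eqref{young} with $1$ in place of $\theta$ yields
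\[
v(x)^{p(x)}\le\gamma\int_A\big(1+|Dv(y)|^{p(y)}\big)|x-y|^{1-N}dy .
\]
This also holds for $\lambda\le\gamma_1$, since then $\lambda^{p(x)}\le\gamma\lambda$. Integrating over $A$ and using $\int_A|x-y|^{1-N}dx\le\gamma|A|^{1/N}$ proves \eqref{sob0}.

For $k\ge1$ set $k_j=k(2-2^{-j})$, $R_j=\frac R2(1+2^{-j})$ and $y_j=\int_{B_{R_j}}(u-k_j)_+^p\,dx$. Let $v=\zeta(u-k_{j+1})_+$, where $\zeta$ is a standard cutoff equal to $1$ on $B_{R_{j+1}}$ and supported in $B_{(R_j+R_{j+1})/2}$. By \eqref{cacc} and Chebyshev's inequality,
\[
\int|Dv|\,dx\le\int_A(1+|Dv|^p)\,dx\le C\,2^{jp^+}y_j=:z_j ,
\]
with $C$ independent of $j$ and $k$. As long as $z_j\le1$, \eqref{sob0} gives $z_{j+1}\le C'2^{jp^+}z_j^{1+1/N}$. If $k$ is large then $z_0$ is small, and $z_j\le2^{-jNp^+}z_0$ by induction. Hence $u\le2k$ in $B_{R/2}$. The same applies to $-u$.
\end{proof}

\subsection{An Approximate De Giorgi Class}

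The next definition covers both $Q$-minimizers and time slices of solutions of \eqref{par}.

\begin{definition}\label{class}
Let $0<\beta\le1\le\gamma_0$. A function $w\in L^\infty(B_R)$ belongs to $\mathcal D(B_R;\beta,\gamma_0)$ if for every $r\le R$ there is a set $E_r\subset B_r$, with $|E_r|\le r^{2p^+}|B_r|$, having the following property. For every $k\in\mathbb R$ and either sign, there is $0\le v\in W^{1,1}(B_{r/2})$ such that
\begin{gather}
(w-k)_\pm-r^\beta\le v\le(w-k)_\pm\qquad\text{a.e. in }B_{r/2}\setminus E_r,\label{D1}\\
\fint_{B_{r/2}}|Dv|^p\,dx\le\gamma_0\Big(\Phi_r\big((w-k)_\pm\big)+r^{-1/2}\Big).\label{D2}
\end{gather}
\end{definition}

\section{An Estimate in the Time Variable}\label{s3}

Condition \eqref{cone} is not used in this section. Since $p$ does not depend on $t$, Steklov averages of $Du$ and of $\mathbf A(x,t,Du)$ converge in $L^{p(\cdot)}_{\rm loc}$ and $L^{p'(\cdot)}_{\rm loc}$. This justifies the test functions below in the usual way \cite[Ch.~II]{DiB}. The proof doubles the time variable, as in \cite{O}, and uses a Bernstein type factor depending on $u$.

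\begin{propo}\label{time}
Let $u$ be a locally bounded weak solution of \eqref{par}--\eqref{struct}, and let $B\times I\Subset\Omega_T$. There is a function $H$, belonging to $L^l(B)$ for every $l<\infty$, such that for all $t,\tau\in I$
\[
|u(x,t)-u(x,\tau)|\le H(x)|t-\tau|^{\chi/2}\qquad\text{for a.e. }x\in B .
\]
\end{propo}

\begin{proof}
Fix $l>p^++3$ and a cutoff $\zeta\in C_0^\infty(\Omega_T;[0,1])$ equal to $1$ on $B\times I$. Let $h\le1$ be small, so that $|u|\le M$ on a fixed compact set containing all points used below. For $0<\varsigma<h$ put
\begin{gather*}
z=\big(u(x,\tau+\varsigma)-u(x,\tau)\big)_+,\qquad \xi=Du(x,\tau+\varsigma),\qquad\xi'=Du(x,\tau),\qquad S=|\xi|+|\xi'|,\\
\phi=\zeta(x,\tau)^l\Big(1-\frac\varsigma h\Big),\qquad\langle F\rangle=\frac1h\int_0^h\!\!\iint F\,dx\,d\tau\,d\varsigma .
\end{gather*}
Define the finite quantities
\begin{gather*}
X=\big\langle S^{p-2}|\xi-\xi'|^2z^{l-3}\phi\big\rangle,\qquad P=\big\langle S^pz^{l-1}\phi\big\rangle,\\
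\cR=\Big\langle(1+S^{p-1})z^{l-2}\zeta^{l-1}\Big(1-\frac\varsigma h\Big)\Big\rangle+h^{2\chi}\big\langle S^pz^{l-3}\phi\big\rangle .
\end{gather*}
Constants $C$ are independent of $h$.

First fix $\varsigma$, subtract the equations at times $\tau+\varsigma$ and $\tau$, and test with $z^{l-2}\phi$. By \eqref{struct},
\[
\big(\mathbf A(x,\tau+\varsigma,\xi)-\mathbf A(x,\tau,\xi')\big)\cdot(\xi-\xi')\ge\tfrac12K_1S^{p-2}|\xi-\xi'|^2-Ch^{2\chi}S^p .
\]
Averaging in $\varsigma$ gives $X\le C\cR$.

Next fix $\tau$, and test the equation in the variable $t=\tau+\varsigma\in(\tau,\tau+h)$ with $(u(x,t)+M+1)z^{l-1}\phi$. The time term involves the primitive
\[
\int_0^z\big(u(x,\tau)+y+M+1\big)y^{l-1}dy\ \ge\ \frac{z^l}l .
\]
This primitive vanishes at $\varsigma=0$, while $\phi$ vanishes at $\varsigma=h$ and $\partial_\varsigma\phi=-\zeta^l/h$. Integrating in $\tau$, we find
\[
\frac1{lh}\big\langle(z\zeta)^l\big\rangle+K_1\big\langle|\xi|^pz^{l-1}\phi\big\rangle\le C\big\langle S^{p-1}|\xi-\xi'|z^{l-2}\phi\big\rangle+C\cR\le C(PX)^{1/2}+C\cR .
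\]
Either $|\xi|\ge S/4$ or $|\xi-\xi'|\ge S/2$, so $S^p\le4^{p^+}|\xi|^p+4S^{p-2}|\xi-\xi'|^2$. Together with $X\le C\cR$, this gives
\[
h^{-1}\big\langle(z\zeta)^l\big\rangle+P\le C\cR .
\]
Since $z\zeta\le2M$, Young's inequality yields
\[
(1+S^{p-1})(z\zeta)^{-1}\le\epsilon S^p+C_\epsilon(z\zeta)^{-p^+},\qquad h^{2\chi}z^{l-3}\le\epsilon z^{l-1}+C_\epsilon h^{\chi(l-1)} .
\]
Thus $\cR\le2\epsilon P+C_\epsilon\langle(z\zeta)^{l-1-p^+}\rangle+C_\epsilon h^{\chi(l-1)}$. We absorb $P$ and use Young's inequality once more:
\[
\big\langle(z\zeta)^l\big\rangle\le Ch^{l/(1+p^+)}+Ch^{1+\chi(l-1)}\le Ch^{\chi l}.
\]
The same holds for $-u$. Summing over dyadic $h$,
\[
\int_B\int_I\int_I\frac{|u(x,t)-u(x,\tau)|^l}{|t-\tau|^{1+3\chi l/4}}\,dt\,d\tau\,dx<\infty .
\]
For $l\ge4/\chi$ we have $W^{3\chi/4,l}(I)\subset C^{0,\chi/2}(\bar I)$, see \cite[Theorem 8.2]{DPV}. Let $H(x)$ be the $C^{0,\chi/2}$ seminorm of $u(x,\cdot)$. Then $H\in L^l(B)$, and the claim holds for all times because $u\in C(0,T;L^2_{\rm loc})$.
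\end{proof}

\section{Reduction of the Oscillation}\label{s4}

In this section \eqref{cone} holds, and the data are $N,p^\pm,\vartheta,L,\beta,\gamma_0$.

\begin{propo}\label{main}
There is $\alpha>0$, depending only on the data, with the following property. If $w\in\mathcal D(B_R;\beta,\gamma_0)$ has essential oscillation at most $M$, where $M\ge1$, then
\[
\inf_{c\in\mathbb R}\fint_{B_r}|w-c|\,dx\le Cr^\alpha\qquad\text{for all }r\le R,
\]
with $C$ depending only on the data, $M$ and $R$.
\end{propo}

For $Y>0$ define the \emph{oscillation up to the error $Y$} by
\[
\cO(r,Y)=\min\big\{|I|:\ I\subset\mathbb R\text{ a compact interval},\ \Phi_r(\dist(w,I))\le Y\big\}.
\]
Intervals may be single points, and the minimum exists by compactness. The function $\cO(r,\cdot)$ is nonincreasing, and
\begin{equation}\label{triv}
\cO(r,Y)\le M,\qquad\cO(r,Y)=0\quad\text{if }Y\ge(M/r)^{p^+}.
\end{equation}

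\subsection{Two Alternatives}

\begin{lemma}\label{step}
For each $\kappa\in(0,1)$ there is $\eta\in(0,\frac14)$, depending only on $\kappa$ and the data, such that the following holds. Let $r\le\min\{R,\eta\}$, $0\le s\le5p^+$ and $\lambda=a/r$, and suppose that
\begin{gather}
\eta^{-1}r^\beta\le a\le r^{-1},\qquad r^{-1/2}\le\eta\lambda^s,\label{h1}\\
\cO(r,\eta\lambda^s)\le\omega,\qquad\cO(r,\lambda^s)\le\omega-a .\label{h2}
\end{gather}
Then there is $a'\in[\eta a,a]$ such that
\begin{equation}\label{concl}
\cO\big(\sigma^2r,\ \kappa(a'/r)^s\big)\le\omega-a' .
\end{equation}
One can take $a'=(1-\delta)a$ if $2r^\beta/a\le\delta\le\frac12$ and
\begin{equation}\label{thin}
\big|\{x\in B_r:\ |p(x)-s|\log\lambda<\log(\eta^{-1}\delta^{-p^+})\}\big|\le\eta|B_r| .
\end{equation}
\end{lemma}

In the proof, $\gamma$ does not depend on $\kappa$, $\eta$ or $\delta$. Note that $1<\lambda\le r^{-2}$. By \eqref{h2} there are intervals $I=[\mu^-,\mu^+]$ and $I''$, of lengths $\omega$ and $\omega-a$, such that
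\begin{equation}\label{outer}
\Phi_r(\dist(w,I))\le\eta\lambda^s
\end{equation}
and $\Phi_r(\dist(w,I''))\le\lambda^s$. Project $I''$ onto $I$ and enlarge the result to an interval $I'=[k^-,k^+]\subset I$ of length $\omega-a$. The projection is $1$-Lipschitz, so $\dist(w,I')\le\dist(w,I)+\dist(w,I'')$. Hence
\begin{equation}\label{inner}
\Phi_r(\dist(w,I'))\le\gamma\lambda^s,\qquad(\mu^+-k^+)+(k^--\mu^-)=a .
\end{equation}

\subsubsection{Analysis of a thin layer}
Assume \eqref{thin}. Put $g=(w-k^+-\delta a/2)_+$ and $\bar g=\min\{g,a\}$, so that $g\le\bar g+(w-\mu^+)_+$. Let $v$ be given by Definition \ref{class} for $(w-k^+)_+$, and let $\bar v=\min\{v,a\}$. Then $\bar g\le\bar v$ in $B_{r/2}\setminus E_r$. Since $\lambda^p|E_r|\le|B_r|$, \eqref{SP1}, \eqref{D1}, \eqref{D2} and \eqref{inner} give
\begin{equation}\label{equi}
\Big(\fint_{B_{\sigma r}}\Big(\frac{\bar v}r\Big)^{\theta p}dx\Big)^{1/\theta}\le\gamma\lambda^s .
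\end{equation}
Let $G=E_r\cup\{\lambda^{p-s}\le\eta\}$. Because $\bar g\le a$, we have $\Phi_r(\bar g\mathbf 1_G)\le1+\eta\lambda^s\le2\eta\lambda^s$.

Now consider $F=B_r\cap\{g>0\}\setminus G$. At a point of $F$ outside the layer in \eqref{thin} we have $\lambda^{p-s}\ge\eta^{-1}\delta^{-p^+}$, and therefore
\[
\Big(\frac{w-k^+}r\Big)^p\ge\Big(\frac\delta2\Big)^{p^+}\lambda^p\ge2^{-p^+}\eta^{-1}\lambda^s .
\]
By \eqref{inner} and \eqref{thin}, $|F|\le\gamma\eta|B_r|$. H\"older's inequality on $F$, together with \eqref{equi} and \eqref{outer}, yields
\[
\Phi_{\sigma^2r}(g)\le\gamma\eta^{1-1/\theta}\lambda^s .
\]
The function $(k^--\delta a/2-w)_+$ obeys the same bound. The interval $[k^--\delta a/2,\,k^++\delta a/2]$ has length $\omega-(1-\delta)a$. So \eqref{concl} holds with $a'=(1-\delta)a$, provided $\gamma\eta^{1-1/\theta}\le2^{-5p^+}\kappa$.

\subsubsection{Analysis of the general case}
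Let $c=a/4$. We first show that, after possibly replacing $w$ by $-w$, there is $\rho\in\{r,\sigma r\}$ such that
\begin{equation}\label{side}
\Phi_\rho\big((w-\mu^++c)_+\big)\le\gamma\lambda^s,\qquad\big|B^*_\rho\cap\{w\le\mu^+-c\}\big|\ge\tfrac12|B^*_\rho| .
\end{equation}
By \eqref{inner} and symmetry we may assume $\mu^+-k^+\ge2c$. Then the first inequality holds for $\rho=r$. If the second one fails, then $w-k^+\ge c$ on half of $B_r^*$. Averaging \eqref{comp} over this half and using \eqref{inner}, we get $\lambda^{p(x)}\le\gamma\lambda^s$ a.e. in $B_{\sigma r}$. With \eqref{outer} this gives
\[
\Phi_{\sigma r}\big((w-\mu^++c)_+\big)+\Phi_{\sigma r}\big((\mu^-+c-w)_+\big)\le\gamma\lambda^s .
\]
Since $\omega\ge a>2c$, one of the sets $\{w\le\mu^+-c\}$, $\{w\ge\mu^-+c\}$ fills half of $B^*_{\sigma r}$. Thus \eqref{side} holds with $\rho=\sigma r$, for $w$ or for $-w$.

Let $j_*$ be an integer to be chosen, and require
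\begin{equation}\label{eta}
\eta\le\min\big\{2^{-5p^+(j_*+2)}/j_*,\ \sigma^N/4\big\}.
\end{equation}
For $0\le j\le j_*$ set
\[
c_j=2^{-j}c,\qquad k_j=\mu^+-c_j,\qquad\lambda_j=c_j/r,\qquad g_j=(w-k_j)_+ .
\]
By \eqref{h1} and \eqref{eta},
\begin{equation}\label{small}
r^\beta\le c_j/4,\qquad\lambda_j\ge1,\qquad1\le r^{-1/2}\le\eta\lambda^s\le\lambda_j^s/j_* .
\end{equation}
Write $g_j=c_jf_j+(w-\mu^+)_+$, where $0\le f_j\le f_0\le1$. We have $\lambda_j^{p-s}\le1$ where $p\le s$, and $\lambda_j^{p-s}\le\lambda_0^{p-s}$ where $p\ge s$. Hence
\[
(\lambda_jf_j)^p\le\lambda_j^s\big(1+\lambda_0^{-s}(\lambda_0f_0)^p\big).
\]
By \eqref{side}, \eqref{outer} and \eqref{small},
\begin{equation}\label{allj}
\Phi_\rho(g_j)\le\gamma\lambda_j^s,\qquad 0\le j\le j_*,
\end{equation}
with $\gamma$ independent of $j$ and $j_*$.

Choose $j<j_*$ such that $|B_\rho\cap\{k_j<w<k_{j+1}\}|\le|B_\rho|/j_*$. Let $v$ be given by Definition \ref{class} for $g_j$ in $B_\rho$, and let $\bar v=\min\{v,c_j/4\}$. By \eqref{D1} and \eqref{small}, a.e. in $B_{\rho/2}\setminus E_\rho$:
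\begin{itemize}
\item $\bar v=0$ where $w\le k_j$;
\item $\bar v=c_j/4$ where $w\ge k_{j+1}$, so that $g_{j+1}\le2\bar v+(w-\mu^+)_+$.
\end{itemize}
Moreover $|E_\rho|\le\eta|B_\rho|$. Therefore $\bar v$ vanishes on a quarter of $B^*_\rho$, and $D\bar v=0$ a.e. outside a set of measure $2|B_\rho|/j_*$. From \eqref{SP2}, H\"older's inequality, \eqref{D2} and \eqref{allj},
\[
\Phi_{\sigma\rho}(\bar v)\le\gamma j_*^{1-\theta}\fint_{B_{\rho/2}}|Dv|^p\,dx+\gamma\le\gamma j_*^{1-\theta}\lambda_j^s .
\]
On $E_\rho$ we use $g_{j+1}\le c+(w-\mu^+)_+$ and $\Phi_\rho(c\mathbf 1_{E_\rho})\le1$. With \eqref{outer} and \eqref{small} we arrive at
\[
\Phi_{\sigma^2r}\big(\dist(w,[\mu^-,k_{j+1}])\big)\le\gamma j_*^{1-\theta}\lambda_{j+1}^s .
\]
Fix $j_*$ so that $\gamma j_*^{1-\theta}\le\kappa$. Then fix $\eta$ satisfying \eqref{eta} and the requirement of the thin case. Now \eqref{concl} holds with $a'=c_{j+1}\ge\eta a$, and Lemma \ref{step} is proved. \qed

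\subsection{Pasting the Alternatives across Scales}

We now prove Proposition \ref{main}. Put $q=\log\sigma^{-2}$ and $b_0=4p^+q+3$, and let $\eta$ be given by Lemma \ref{step} for $\kappa=e^{-b_0}$. Set $\Gamma=1+(4p^++2)\eta^{-2}$. Choose successively integers $n,m,J$, and then $\varepsilon$, such that
\begin{equation}\label{param}
n\ge2\eta^{-4\Gamma},\qquad m\ge5p^+\log n+1+\log\frac1\eta,\qquad J\ge\max\Big\{6nm,\frac{4p^+}\beta\Big\},\qquad\varepsilon=\frac{\log2}J .
\end{equation}
All of these depend only on the data. Let $r_k=\sigma^{2k}R$. Let $k_0\ge J$ be large, depending also on $M$ and $R$, and put $\Lambda=r_{k_0}^{-2p^+}$. We assume in particular $M\le1/r_{k_0}$ and $\Lambda\ge e^{2J}$. We prove by induction on $k$ that
\begin{equation}\label{claim}
\cO(r_k,Y)\le M\Big(\frac{\Lambda\,r_k^{-1/2}}Y\Big)^\varepsilon\qquad\text{for all }Y>0 .
\end{equation}
By \eqref{triv}, this is clear unless $k>k_0$ and, with $r=r_k$,
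\[
\Lambda r^{-1/2}<Y<r^{-2p^+}.
\]
Fix such $k$ and $Y$, and let $\omega$ be the right-hand side of \eqref{claim}. Then $r^{\beta/2}\le\omega\le M$. Write $\rho_j=r_{k-j}=e^{jq}r$. The induction hypothesis gives
\begin{equation}\label{IH}
\cO(\rho_j,e^tY)\le e^{-\varepsilon t}\omega\qquad\text{for }1\le j\le J,\quad t\in\mathbb R .
\end{equation}
We must show that $\cO(r,Y)\le\omega$.

\subsubsection{A family of lines}
Define
\[
\ell=\log\frac\omega r,\qquad s=\frac{\log Y}\ell,\qquad b=sq+3 .
\]
Then $\frac12\log\frac1r\le\ell\le2\log\frac1r$, so $\frac14\le s\le4p^+$ and $b\le b_0$. For integers $i,j$ put
\[
s_{i,j}=s+\frac{bj-i}\ell,\qquad Y_{i,j}=e^{3j-i}Y .
\]
We call $j\mapsto s_{i,j}$ the $i$-th line. If $k_0$ is large enough, then for all $1\le i\le J$, $0\le j\le J$ and $a\in[\omega/n,\omega]$,
\begin{equation}\label{large}
\rho_j\le\eta,\qquad\frac{2J\rho_j^\beta}\eta\le a\le\frac1{\rho_j},\qquad\frac\ell2\le\log\frac a{\rho_j}\le\ell,\qquad|s_{i,j}-s|\le\min\Big\{\frac14,\frac1{Jq}\Big\}.
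\end{equation}
In particular $0\le s_{i,j}\le5p^+$. A direct computation gives
\[
s_{i,j}\log\frac a{\rho_j}-\log Y_{i,j}=s_{i,j}\log\frac a\omega-(s_{i,j}-s)jq .
\]
The right-hand side has modulus at most $5p^+\log n+1$. By the choice of $m$,
\begin{equation}\label{sand}
\rho_j^{-1/2}\le Y_{i+m,j}\le\eta\Big(\frac a{\rho_j}\Big)^{s_{i,j}}\le\Big(\frac a{\rho_j}\Big)^{s_{i,j}}\le Y_{i-m,j}.
\end{equation}
The first inequality uses $Y_{i+m,j}\ge e^{-2J}Y\ge r^{-1/2}$.

\subsubsection{Half of the lines are good}
For $1\le j\le J$, let $Z_j\subset\mathbb R$ consist of one quantile of the function $\ell(p-s)$ on $B_{\rho_j}$ for each of the orders $\eta,2\eta,\dots$ below $1$. Then $\#Z_j\le1/\eta$, and every open interval $U$ disjoint from $Z_j$ satisfies
\begin{equation}\label{quant}
\big|\{x\in B_{\rho_j}:\ \ell(p(x)-s)\in U\}\big|\le\eta|B_{\rho_j}| .
\end{equation}
Set
\[
d_{i,j}=\dist(bj-i,Z_j),\qquad\delta_{i,j}=\frac1J+\frac1\eta\,e^{-d_{i,j}/(2p^+)} .
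\]
Then $2\log(\eta^{-1}\delta_{i,j}^{-p^+})\le d_{i,j}$. Take $a\in[\omega/n,\omega]$, and consider the layer in \eqref{thin} with $(\rho_j,s_{i,j},\delta_{i,j})$ in place of $(r,s,\delta)$. Since $\log(a/\rho_j)\ge\ell/2$, this layer is contained in $\{|\ell(p-s)-(bj-i)|<d_{i,j}\}$. By \eqref{quant}, condition \eqref{thin} holds.

For every real $y$ we have $\sum_{i\in\mathbb Z}e^{-|i-y|/(2p^+)}\le4p^++2$. Hence $\sum_{i=1}^J\delta_{i,j}\le\Gamma$ for each $j$. Call $i\in\{1,\dots,J\}$ \emph{good} if
\[
\sum_{j=1}^J\delta_{i,j}\le2\Gamma .
\]
By Chebyshev's inequality, at least $J/2$ indices are good.

\subsubsection{Descent along a good line}

\begin{lemma}\label{line}
Let $i$ be good and $\omega'\ge\omega$. If $\cO(\rho_j,Y_{i+m,j})\le\omega'$ for $1\le j\le J$, then
\[
\cO(\rho_j,Y_{i-m,j})\le\omega'-\frac\omega n\qquad\text{for }0\le j\le J .
\]
\end{lemma}

\begin{proof}
We construct numbers $\omega/2=a_J\ge a_{J-1}\ge\dots\ge a_0$ such that $a_{j-1}\ge\eta^{2\delta_{i,j}}a_j$ and
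\begin{equation}\label{desc}
\cO\big(\rho_j,(a_j/\rho_j)^{s_{i,j}}\big)\le\omega'-a_j .
\end{equation}
Since $i$ is good, each number so constructed satisfies $a_j\ge\frac12\eta^{4\Gamma}\omega\ge\omega/n$. Thus \eqref{large} and \eqref{sand} apply at every stage.

For $j=J$, \eqref{sand} gives $(a_J/\rho_J)^{s_{i,J}}\ge Y_{i+m,J}\ge e^JY$. By \eqref{IH}, the left-hand side of \eqref{desc} is at most $\omega/2\le\omega'-a_J$.

Suppose \eqref{desc} holds for some $j\ge1$. Apply Lemma \ref{step} with $(\rho_j,s_{i,j},a_j,\omega')$ in place of $(r,s,a,\omega)$. Condition \eqref{h1} follows from \eqref{large} and \eqref{sand}. Condition \eqref{h2} follows from the hypothesis, \eqref{sand} and \eqref{desc}.
\begin{itemize}
\item If $\delta_{i,j}\le\frac12$, the thin case applies, because $\delta_{i,j}\ge1/J\ge2\rho_j^\beta/a_j$. It gives $a_{j-1}=(1-\delta_{i,j})a_j\ge\eta^{2\delta_{i,j}}a_j$.
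\item If $\delta_{i,j}>\frac12$, the general case gives $a_{j-1}\ge\eta a_j\ge\eta^{2\delta_{i,j}}a_j$.
\end{itemize}
Finally, $0\le s_{i,j-1}=s_{i,j}-b/\ell$ and $\log(a_{j-1}/\rho_j)\le\ell$, so
\[
\Big(\frac{a_{j-1}}{\rho_{j-1}}\Big)^{s_{i,j-1}}\ge\Big(\frac{a_{j-1}}{\rho_j}\Big)^{s_{i,j-1}}\ge\kappa\Big(\frac{a_{j-1}}{\rho_j}\Big)^{s_{i,j}} .
\]
Thus \eqref{concl} implies \eqref{desc} for $j-1$. The lemma follows from \eqref{desc} and the last inequality in \eqref{sand}.
\end{proof}

\subsubsection{Conclusion}
There are at least $3nm$ good indices. List them in decreasing order and keep every $2m$-th one. This gives good indices $i_1>\dots>i_n$ with
\[
i_1+m\le J,\qquad i_{l+1}+m\le i_l-m,\qquad i_n\ge m .
\]
Since $Y_{i_1+m,j}\ge e^{-J}Y$, \eqref{IH} shows that Lemma \ref{line} applies to $i_1$ with $\omega'=2\omega$. Since $Y_{i_{l+1}+m,j}\ge Y_{i_l-m,j}$, its conclusion for $i_l$ is its hypothesis for $i_{l+1}$, with $\omega'=(2-l/n)\omega$. After $n$ applications,
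\[
\cO(r,Y)\le\cO(\rho_0,Y_{i_n-m,0})\le\omega .
\]
This proves \eqref{claim}.

Now take $Y=r_k^{-3/4}$ in \eqref{claim}. We obtain an interval $I$ with $|I|\le M\Lambda^\varepsilon r_k^{\varepsilon/4}$ and
\[
\fint_{B_{r_k}}\dist(w,I)\,dx\le r_k\big(1+\Phi_{r_k}(\dist(w,I))\big)\le2r_k^{1/4}.
\]
Proposition \ref{main} follows with $\alpha=\varepsilon/4$, first for the radii $r_k$ and then for all $r\le R$. \qed

\section{Proofs of Theorems \ref{thE} and \ref{thP}}\label{s5}

\subsection{The elliptic case}
By Lemma \ref{bdd}, $u$ is locally bounded. By \eqref{cacc}, it belongs to $\mathcal D(B_R;1,\gamma)$ in every ball $B_R\Subset\Omega$ with $R\le1$: take $E_r=\emptyset$ and $v=(u-k)_\pm$. Proposition \ref{main} applies uniformly for centres in a compact set. Campanato's criterion \cite[Ch.~2]{G} gives Theorem \ref{thE}. \qed

\subsection{The parabolic case}
Let $B'\times I'\Subset B\times I\Subset\Omega_T$. Let $|u|\le M$ in $B\times I$, with $M\ge1$, and let $H$ be given by Proposition \ref{time}. Fix $(x_0,t_0)\in B'\times I'$, and put $w=u(\cdot,t_0)$ and $\beta=\chi/16$. We claim that $w\in\mathcal D(B_R;\beta,\gamma)$ for a small $R$ independent of $(x_0,t_0)$.

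For $r\le R$ let
\[
I_r=(t_0-r^{1/4},t_0),\qquad E_r=B_r\cap\{H>\tfrac12r^{-\beta}\}.
\]
Fix $l>(N+2p^+)/\beta$. If $R$ is small, then $B_r\times I_r\subset B\times I$, $4M^2\le r^{-1/4}$ and
\[
|E_r|\le2^lr^{\beta l}\|H\|^l_{L^l(B)}\le r^{2p^+}|B_r| .
\]
Moreover, for each $t\in I_r$,
\begin{equation}\label{close}
|u(\cdot,t)-w|\le\tfrac12r^\beta\qquad\text{a.e. in }B_r\setminus E_r .
\end{equation}

Given $k$, let $k'=k+\frac12r^\beta$. Test \eqref{par} on $B_r\times I_r$ with $(u-k')_+\zeta^{p^+}$, where $\zeta=\zeta(x)$ is a standard cutoff between $B_{r/2}$ and $B_r$. By \eqref{struct} and Young's inequality,
\[
\fint_{I_r}\fint_{B_{r/2}}|D(u-k')_+|^p\,dx\,dt\le\gamma\fint_{I_r}\Phi_r\big((u(\cdot,t)-k')_+\big)\,dt+\gamma M^2r^{-1/4}.
\]
If $k'<-M$, this follows from the same estimate at the level $-M$.

Outside $E_r$ we have $(u-k')_+\le(w-k)_+$ by \eqref{close}. On $E_r$ we have $(u-k')_+\le(w-k)_++2M$, and $\Phi_r(2M\mathbf 1_{E_r})\le1$. So the right-hand side is at most $\gamma\big(\Phi_r((w-k)_+)+r^{-1/2}\big)$. Choose $t_1\in I_r$ at which $u(\cdot,t_1)\in W^{1,1}(B_r)$ and the inner integral on the left does not exceed its mean. Then $v=(u(\cdot,t_1)-k')_+$ satisfies \eqref{D2}, and it satisfies \eqref{D1} by \eqref{close}. The other sign is symmetric, and the claim is proved.

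By Proposition \ref{main} and Campanato's criterion, the slices $u(\cdot,t)$, $t\in I'$, are bounded in $C^{0,\alpha}_{\rm loc}(B')$, with $\alpha$ depending only on the data. Compare $u(x,t)$ and $u(x,\tau)$ with their means over a small ball $B_r(x)$, and use Proposition \ref{time}:
\[
|u(x,t)-u(x,\tau)|\le Cr^\alpha+Cr^{-N}\|H\|_{L^1(B)}|t-\tau|^{\chi/2}.
\]
The choice $r=|t-\tau|^{\chi/(2N+2\alpha)}$ gives H\"older continuity in time, with exponent $\alpha\chi/(2N+2\alpha)$. This proves Theorem \ref{thP}. \qed

\end{document}
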